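# Sharp localization laws for non-Hermitian off-diagonal disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** An open tight-binding chain with independent positive left and right hoppings has a real spectrum. Numerical work has assigned it a localization exponent $\nu\approx0.63$–$0.65$ and a delocalized state at $E=0$. We treat this chain analytically. We first prove that random nonreciprocity of strength $\sigma$ localizes an arbitrary eigenstate of an arbitrary underlying chain. The width exceeds $r$ with probability at most $C/(\sigma\sqrt r)$, uniformly in the size $L$, and this bound is optimal. For the off-diagonal model with disorder $W$, each level then has typical width $O(W^{-2}+\ln L)$, and the bulk crossover has $\nu=2$. The zero mode has bounded typical width, although its mean width grows as $\sqrt L/W$. For the ground state we prove finite-size scaling with $\nu=\gamma=2/3$ and $\delta=2$. Beyond the scaling window we obtain logarithmic corrections with exact amplitudes, together with Poisson level statistics. At fixed $W$ the ground-state width diverges and the gap closes.

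## I. Introduction

Unequal left and right hoppings act on a particle as an imaginary gauge field. Hatano and Nelson showed that a uniform field competes with Anderson localization [1]. A random field can instead cause localization. Longhi found subexponential "erratic skin localization" for a clean chain in such a field, using numerics and an approximate order-statistics formula [2]; see also Silvestrov [3]. The effect has since been studied in quasicrystals [4] and observed experimentally [5]. On a clean chain the intensity is essentially the Gibbs measure of a random walk, whose localization goes back to Golosov [6]. That argument does not cover a chain whose own eigenstates are irregular or critical.

Saha and Rakshit [7] studied a chain of this kind, with all hoppings independent. Data collapse of the ground-state width, inverse participation ratio (IPR) and gap gave $\nu=\gamma=0.63(1)$ and $\delta\approx2$. Larger sizes gave $\nu=0.65(1)$, and they conjectured the value $2/3$. They also inferred a nonzero gap and a delocalized $E=0$ state in the thermodynamic limit.

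The closest rigorous results concern Hermitian diagonal disorder. There the bulk has a scaling limit at $W\sim L^{-1/2}$ [8,9]. Han [10] found the edge limit at $W\sim L^{-3/2}$ and left Poisson edge statistics at stronger disorder as a conjecture. For the continuum white-noise operator, Poisson statistics and a hyperbolic-secant profile were proved by Dumaz and Labbé [11], following McKean [12].

In this work we prove a localization bound that needs no information about the underlying eigenstate. We also determine the ground state of the model of Ref. [7] throughout the range $L^{-3/2}\lesssim W\ll(\ln L)^{-2}$. This includes the counterpart of Han's conjecture for that model.

Section II introduces the model. Section III proves localization across the spectrum, and Sec. IV treats the band centre. Section V gives the ground-state scaling laws, and Sec. VI concludes. The longer band-edge proofs are in the Appendix.

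## II. Model

We consider
$$(H\psi)_j=-a_{j-1}\psi_{j-1}-b_j\psi_{j+1},\qquad \psi_0=\psi_{L+1}=0. \tag{1}$$
The $a_i,b_i$ are independent copies of $(1+Wx)^{-1}$, with $x$ uniform on $[0,1]$. Write
$$a_i=e^{-u_i}=e^{-h_i+g_i},\qquad b_i=e^{-u_i'}=e^{-h_i-g_i},\qquad S_j=\sum_{i<j}g_i .$$
Then $H=e^{S}H_0e^{-S}$, where $H_0$ is the Hermitian chain with hoppings $\tau_i=e^{-h_i}$. The levels $E_1<\dots<E_L$ are real and simple. An eigenvector $\phi$ of $H_0$ gives a right eigenvector of $H$ with density
$$p_j=\frac{e^{2S_j}|\phi_j|^2}{\sum_l e^{2S_l}|\phi_l|^2}. \tag{2}$$
As in Ref. [7], the width $\xi$ is the standard deviation of $j$ under $p$, the IPR is $I=\sum_jp_j^2$, and $\Delta E=E_2-E_1$. A subscript $n$ refers to the $n$th level.

Put $w=\ln(1+W)$ and $\omega=\min(W,1)$. Each $u_i,u_i'$ has density $e^u/W\le2/\omega$ on $[0,w]$, so their joint density depends only on their sum. Hence, **given $H_0$, the $g_i$ are independent and uniform on $[-\beta_i,\beta_i]$**, where $\beta_i=\min(h_i,w-h_i)$.

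The letters $c,C$ denote positive constants that may change from line to line.

## III. Localization across the spectrum

Cut the chain into cells of $r$ sites. Let $Z_k$ be the weight of cell $k$ under $p$, and let $k^*$ be the leftmost heaviest cell.

**Theorem 1.** *Let $\phi\in\mathbb C^L$ be any fixed nonzero vector. Let the $g_i$ in Eq. (2) be i.i.d. with $\mathbb P(|g_1-g_2|\ge\sigma)\ge\eta$ for some $\sigma,\eta\in(0,1]$. For $0<\alpha<1/2$, with probability at least $1-C/(\sigma\sqrt r)$,*
$$Z_k\le e^{-|k-k^*|^\alpha}Z_{k^*}\qquad\text{whenever }|k-k^*|\ge2. \tag{3}$$
*Consequently, for all $r>0$,*
$$\mathbb P(\xi>r)+\mathbb P(I<1/r)\le\frac{C}{\sigma\sqrt r}. \tag{4}$$
*The constants depend only on $\alpha$ and $\eta$.*

No moments, symmetry or zero mean are required of $g$. The vector $\phi$ may be an eigenstate of any matrix $H_0$ independent of $g$. Taking $\phi=e^{-iH_0t}|j\rangle$ shows that a normalized wave packet obeys Eq. (4) at each time.

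We prove a slightly stronger version. Only a fixed set of *active* bonds need be random. If each cell has at least $r_0$ of them, Eq. (3) fails with probability at most $C/(\sigma\sqrt{r_0})$. Bond $i$ is assigned to the cell of site $i$. We work on $\mathbb Z$, adding active bonds and setting $\phi=0$ outside the chain. Only ratios of weights matter.

The difficulty is that the position of the peak depends on all the disorder, and a union bound over positions would cost a factor $L$. The following lemma avoids that cost. Group the cells into consecutive blocks $J_q$ of $m$ cells, and let $q^*$ label the block containing $k^*$.

**Lemma 1.** *Let $\Omega_q=J_{q+1}\cup\dots\cup J_{q+s}$. Suppose the $\sigma$-field $\mathcal F_q$ determines every $g_i$ outside $\Omega_q$ and the sum of those inside. If events $A_q$ satisfy $\mathbb P(A_q|\mathcal F_q)\le\epsilon$ for all $q$, then $\mathbb P(A_{q^*})\le(s+1)\epsilon$.*

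*Proof.* The ratios of weights outside $\Omega_q$ are $\mathcal F_q$-measurable. So is the event $D_q$ that the leftmost heaviest cell outside $\Omega_q$ has positive weight and lies in $J_q$. We have
$$\{q^*=q\}\subset D_q\subset\{q\le q^*\le q+s\}.$$
Therefore $\mathbb P(A_{q^*})\le\sum_q\mathbb P(A_q\cap D_q)\le\epsilon\sum_q\mathbb P(D_q)\le(s+1)\epsilon$. ∎

*Proof of Theorem 1.* Fix $m$ and put $M=mr_0$. Divide the blocks to the right of $J_q$ into consecutive groups of five. In each group, pair the first $M$ active bonds of the first block with the first $M$ of the fifth. Call a pair *good* if its two values of $g$ differ by at least $\sigma$. Let $f_t$ be the fraction of good pairs in the first $t$ groups.

*Step 1: many pairs next to the peak are good.* Match the pairs in groups $1,\dots,t$ with those in groups $t+1,\dots,2t$. Condition on everything except which member of each match carries which pair of values. Then $2tM(f_t-f_{2t})$ is a sum of at most $tM$ independent signs. Hoeffding's inequality bounds the conditional probability of
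$$|f_t-f_{2t}|>\eta t^{-1/4}/14$$
by $2e^{-\eta^2M\sqrt t/98}$.

Apply Lemma 1 with $s=10t$, for $t=1,2,4,\dots$. The thresholds sum to less than $\eta/2$, and almost surely $\lim_tf_t\ge\eta$ for every $q$. Hence
$$\mathbb P\big(f_1<\eta/2\text{ at }q=q^*\big)\le\sum_{t=1,2,4,\dots}2(10t+1)e^{-\eta^2M\sqrt t/98}\le\frac C{\sqrt M}. \tag{5}$$

*Step 2: a second peak is unlikely.* Now condition on everything except the order of the two values within each pair of the first group. This fixes $f_1$ and the sum of $g$ over the group. Put $K=J_{q+2}\cup J_{q+3}\cup J_{q+4}$. When $\phi$ vanishes identically on neither $K$ nor $J_q$,
$$\ln\frac{\max_{k\in K}Z_k}{\max_{k\in J_q}Z_k}=\text{const}+\sum_{\text{pairs }(i,i')}\pm|g_i-g_{i'}|,$$
with independent fair signs.

The Erdős–Littlewood–Offord inequality [13] states that a signed sum with $M'$ terms of size at least $\sigma$ falls in a given open interval of length $2\sigma$ with probability at most $M'^{-1/2}$. On $\{f_1\ge\eta/2\}$, the logarithm above therefore lies in $[-\Gamma,0]$ with conditional probability at most $C\Gamma/(\sigma\sqrt M)$, for any $\Gamma\ge1$.

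If $k^*\in J_q$ and $2m\le k-k^*<4m$, then $k\in K$. Lemma 1 with $s=5$, Eq. (5), and the same argument on the left give
$$\mathbb P\big(\exists k:\ 2m\le|k-k^*|<4m,\ Z_k\ge e^{-\Gamma}Z_{k^*}\big)\le\frac{C\Gamma}{\sigma\sqrt{mr_0}}. \tag{6}$$

*Step 3: summation.* Take $\Gamma=(4m)^\alpha$ and sum over $m=1,2,4,\dots$. The sum converges because $\alpha<1/2$, which proves Eq. (3). That inequality implies $\xi\le Cr$ and $Z_{k^*}\ge c$, so $I\ge Z_{k^*}^2/r\ge c/r$. Rescaling $r$ gives Eq. (4). ∎

Equation (6) is a twin-peaks estimate. Such estimates, and resampling arguments for them, are known for Brownian and polymer profiles [14,15]. Here the profile $\ln|\phi_j|^2$ is arbitrary.

In the model (1), $g$ and $H_0$ are dependent. This costs an additive logarithm.

**Theorem 2.** *For the model (1), all $W>0$, $L\ge2$, each level $n$ and all $r\ge C\ln L$,*
$$\mathbb P(\xi_n>r)+\mathbb P(I_n<1/r)\le\frac C{\omega\sqrt r},\qquad \mathbb E\,\xi_n\le\frac{C\sqrt L}{\omega}. \tag{7}$$
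*The constants are absolute.*

*Proof.* Put $\sigma=\omega/32$. Call bond $i$ active if $\beta_i\ge\sigma$ and $|g_i|\le\sigma$.

If $\beta_i<\sigma$, then $u_i$ and $u_i'$ lie within $2\sigma$ of the same end of $[0,w]$. This has probability at most $2(4\sigma/\omega)^2=1/32$. Also $\mathbb E\beta_i\le\mathbb E(w-u_i)\le\omega$, so $\mathbb P(\beta_i\le2\omega)\ge1/2$. Bonds are thus independently active with probability at least $\frac{15}{32}\cdot\frac1{64}>\frac1{140}$.

Sample the disorder on every cell meeting the chain. Except with probability $Le^{-cr}$, each such cell has at least $r/280$ active bonds. Condition on $H_0$, the active set and the inactive $g_i$. Then $\phi$ is fixed, and the active $g_i$ are i.i.d. uniform on $[-\sigma,\sigma]$. The stronger version of Theorem 1 applies with $\eta=1/4$. For $r\ge C\ln L$ the term $Le^{-cr}$ is absorbed. Integrating the tail over $r\le L$ bounds the mean. ∎

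Thus $\xi_n/L\to0$ for each level when $\omega\sqrt L\to\infty$. In the bulk this threshold is exact.

**Proposition 3.** *Let $\theta_n=\pi n/(L+1)$. If $L\to\infty$ and $\varepsilon=W\sqrt L/\sin\theta_n\to0$, then level $n$ has $\max_jp_j\le(2+o(1))/L$ in probability. In particular, $\xi_n\asymp L$ and $I_n\asymp1/L$.*

*Proof.* Put $\bar t=\mathbb Ea_i$, $E=-2\bar t\cos\theta$ and $\psi_j=Q_j\prod_{l<j}(\bar t/b_l)$. The eigenvalue equation is the case $s=1$ of
$$Q_{j+1}=2\cos\theta\,Q_j-(1+sy_{j-1})Q_{j-1},\qquad y_l=a_lb_l/\bar t^{\,2}-1,$$
with the condition $Q_{L+1}=0$. The $y_l$ are independent, centred and $O(W)$. With $Q_0=0$ and $Q_1=\sin\theta$,
$$Q_j=\sin j\theta-s\sum_{l\le j-2}\frac{\sin(j-l-1)\theta}{\sin\theta}\,y_lQ_l .$$

Take complex $|\theta-\theta_n|\le2/(L+1)$ and $|s|\le2$. Then $|\sin\theta|\ge c\sin\theta_n$ and $|e^{\pm ij\theta}|\le e^2$. The sums $\sum_le^{\pm il\theta}y_lQ_l$ are martingales. Doob's inequality gives
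$$\mathbb E\max_j|Q_j-\sin j\theta|^2\le C\varepsilon^2\max_l\mathbb E|Q_l|^2,$$
so the left side is $O(\varepsilon^2)$. By the mean-value inequality for holomorphic functions, $Q_j-\sin j\theta\to0$ in probability, uniformly in $j$, $|\theta-\theta_n|\le1/(L+1)$ and $|s|\le1$.

By Rouché's theorem, $Q_{L+1}$ has exactly one zero $\theta(s)=\theta_n+o(1/L)$ in this disc. It is continuous in $s\in[0,1]$ and the spectrum stays simple, so it remains the $n$th level. Finally, $W\sqrt L\to0$ gives $\prod_{l<j}(\bar t/b_l)\to1$ uniformly, by Kolmogorov's inequality. Hence $\psi_j=\sin j\theta_n+o(1)$. ∎

For $n/L$ bounded away from $0$ and $1$, the crossover therefore occurs at $W\asymp L^{-1/2}$. The bulk exponent is $\nu=2$.

## IV. Mid-band anomaly

For odd $L$ there is an exact zero mode. Its logarithm is a random walk, as in the Hermitian chain [16], and rare pairs of peaks are known to dominate the moments of such profiles [17]. It shows that our bounds are optimal.

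**Proposition 4.** *The zero mode obeys Eq. (7) for all $r>0$. If $W\le1$ and $L\ge C/W^2$, it also satisfies*
$$\mathbb E\,\xi\ge\frac{c\sqrt L}W,\qquad \mathbb P(\xi>cL)\ge\frac c{W\sqrt L}. \tag{8}$$

*Proof.* The mode lives on the $M=(L+1)/2$ odd sites, with
$$p_{2k+1}\propto e^{X_k},\qquad X_k=2\sum_{i\le k}(u'_{2i}-u_{2i-1}).$$
The density bound $2/\omega$ lets us apply Theorem 1 on this sublattice with $\phi\equiv1$, $\sigma=\omega/32$ and $\eta=7/8$. This gives the upper bounds.

For the lower bound, let $\bar u=\mathbb Eu$. Integration by parts gives $\mathbb E[(u-\bar u)F(u)]=\mathbb E[\zeta(u)F'(u)]$, where
$$0\le\zeta(u)=e^{-u}\int_0^u(\bar u-y)e^y\,dy\le w^2 .$$
Put $P_i=\sum_{k\ge i}p_{2k+1}$. Its derivatives in $u'_{2i}$ and $u_{2i-1}$ are $\pm2P_i(1-P_i)$. Therefore
$$\mathbb E\sum_kp_{2k+1}X_k=2\sum_i\mathbb E\big[(u'_{2i}-u_{2i-1})P_i\big]\le8w^2\,\mathbb E\sum_iP_i(1-P_i)\le3w^2\,\mathbb E\xi .$$
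In the last step, $\sum_iP_i(1-P_i)$ is half the mean distance between two independent samples of $k$, so it is at most $\xi/\sqrt8$.

Let $\bar X',\bar X''$ be the averages of $X$ over the two halves of the chain. The entropy of $p$ is at most $\ln M$, so Jensen's inequality gives
$$\sum_kp_{2k+1}X_k\ge\ln\Big(M^{-1}\sum_ke^{X_k}\Big)\ge\max(\bar X',\bar X'')-\ln3 .$$
The maximum has mean $\frac12\mathbb E|\bar X'-\bar X''|\ge cw\sqrt M$, by comparison of second and fourth moments. This proves the first bound in Eq. (8). The second follows from $\mathbb E\xi\le C\sqrt{\epsilon L}/W+L\,\mathbb P(\xi>\epsilon L)$ with $\epsilon$ small. ∎

This accounts for the growing mid-band peak of the averaged width in Ref. [7]. The mean diverges, but a typical zero mode has width $O(W^{-2})$ and IPR at least of order $W^2$, however long the chain.

For even $L=2M$ and fixed $W$, the similarity transformation changes the nature of the central states. In $H_0$ they have two distant peaks, as in the random-singlet picture [18]. To verify this, let $T$ be the bidiagonal block of $H_0$ joining the sublattices. For $i\ge k$,
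$$|T^{-1}_{ik}|=e^{V_i-V_k}/\tau_{2k-1},\qquad V_i=\sum_{l=2}^i\ln(\tau_{2l-2}/\tau_{2l-1}),$$
and the other entries vanish. By Donsker's theorem, $\max_i|V_i-i/\sqrt M|\le\sqrt M/100$ with probability bounded below. On this event the corner entry exceeds $e^{0.97\sqrt M}$, while entries with $i-k\le0.9M$ are $O(e^{0.92\sqrt M})$.

The two leading singular vectors of $T^{-1}$ then concentrate in opposite tenths of the chain. They are the sublattice components of the central state, and each carries weight $1/2$. So $\xi\ge L/3$ with probability bounded below for $H_0$. For $H$, Theorem 2 makes this probability $O(L^{-1/2})$.

## V. Scaling analysis

The ground state has three regimes.

**Theorem 5.** *Let $L\to\infty$.*

*(a) If $W^2L^3\to\lambda<\infty$, then $(\xi_1/L,\ LI_1,\ L^2\Delta E)$ converges in law and in mean. The limit consists of the ground-state width, the integral $\int\varphi^4$ of the normalized ground state, and the gap of*
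$$-\frac{d^2}{dx^2}+\sqrt{\lambda/6}\,B'(x)$$
*on $[0,1]$ with Dirichlet conditions, where $B$ is Brownian motion.*

*(b) Suppose $W^2L^3\to\infty$ and $W\ln^2L\to0$. Put*
$$\kappa=\Big[\frac{W^2}{48}\ln(W^2L^3)\Big]^{1/3}.$$
*Then*
$$\kappa\,\xi_1\to\frac\pi{\sqrt{12}},\qquad \frac{I_1}\kappa\to\frac13,\qquad \mathbb P\Big(\frac{24\kappa}{W^2}\Delta E>s\Big)\to e^{-s}\quad(s\ge0), \tag{9}$$
*the first two in probability. After a deterministic shift and multiplication by $24\kappa/W^2$, the lowest levels converge to a Poisson process of intensity $e^xdx$.*

*(c) If $W$ is fixed and $m=\lfloor\ln L/(5\ln\ln L)\rfloor$, then with probability tending to one,*
$$cm\le\xi_1\le C\ln L,\qquad I_1\le C/m,\qquad \Delta E\le C/m^2 .$$

Part (a) proves the three collapse forms of Ref. [7], with $\nu=\gamma=2/3$ and $\delta=2$, and identifies the scaling functions. Part (b) shows that the localized side is not a pure power law. The width is proportional to $W^{-2/3}[\ln(W^2L^3)]^{-1/3}$, and $\xi_1I_1\to\pi/(6\sqrt3)$. Both parts are proved in the Appendix.

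Part (c) is a Lifshitz rare-region effect. It shows that the gap closes in the thermodynamic limit. It also shows that the logarithm in Theorem 2 is necessary, up to a factor $\ln\ln L$.

*Proof of (c).* On a given run of $m$ sites, all hoppings exceed $1-m^{-2}$ with probability at least $(Wm^2)^{-2m}=L^{-4/5+o(1)}$. With probability tending to one, there are two such runs that are disjoint and not adjacent. Sine test functions for $H_0$ give
$$-2\le E_1<E_2\le-2+C/m^2 .$$

The ground state $\psi$ is positive. Normalize its maximum, attained at $j_0$, to one. Since all hoppings are at most one,
$$\psi_{j+1}+\psi_{j-1}\ge-E_1\psi_j\ge2\psi_j-C/m^2 .$$
Summing twice gives $\psi_{j_0+k}\ge1-Ck^2/m^2$. Thus $\psi\ge1/2$ on $cm$ sites, and $\max_jp_j\le C/m$. This bounds $I_1$ above and $\xi_1$ below. The upper bound on $\xi_1$ is Theorem 2. ∎

## VI. Discussion

Random nonreciprocity $\sigma$ confines a state to a length of order $\sigma^{-2}$, whatever the state was before. Its importance depends on how this compares with the Hermitian width. At the weakly disordered band edge the Hermitian width is much smaller, and the Anderson exponents survive. At the band centre the Hermitian width can be of order $L$, and nonreciprocity removes the second peak. The right eigenvectors there differ from those of the Hermitian chiral chain, although the spectra coincide.

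Our probability bounds hold for each level separately and assume open boundaries. We have not determined the ground-state profile at $W\asymp(\ln L)^{-2}$, and a factor $\ln\ln L$ separates the bounds in Theorem 5(c).

## Appendix: Proof of Theorem 5(a) and (b)

### 1. Continuum limit

We use the quadratic-form method of Refs. [10,19]. Extend the disorder to $\mathbb Z$. Put $\bar\tau=\mathbb E\tau_i$ and $z_i=2(\tau_i/\bar\tau-1)$. The $z_i$ are i.i.d., centred and $O(W)$, with variance $v=(1+o(1))W^2/6$.

For an integer $\ell$, let $A=\ell^2(H_0/\bar\tau+2)$. Define piecewise linear functions $Y$ and $\varphi$ by their values at $j/\ell$, namely $Y_j-Y_{j-1}=\ell z_j$ and $\varphi_j=\sqrt\ell\,\phi_j$. We take $Y=0$ at the chosen origin. Summation by parts gives
$$\langle\phi,A\phi\rangle=\int\varphi'^2+\sum_jY_j\varphi_{j+1}(\varphi_{j+2}-\varphi_j). \tag{A1}$$
The last sum is at most $2\|Y\|_\infty\|\phi\|\,\|\varphi'\|_2$ in absolute value.

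**Lemma 2.** *Suppose $\ell\to\infty$ and $Y\to Y_\infty$ uniformly on $[0,R]$. Each eigenvalue of $A$ restricted to $\{1,\dots,R\ell-1\}$ converges to the corresponding Dirichlet eigenvalue of $-d^2/dx^2-Y_\infty'$. The eigenfunctions converge uniformly, up to sign.*

*Proof.* The limit operator has the form $\int(\varphi'^2+2Y_\infty\varphi\varphi')$. By Eq. (A1), normalized vectors of bounded energy are bounded in $H^1$. Along a subsequence they converge uniformly, with weakly convergent derivatives. The sum in Eq. (A1) then converges, and the first term is lower semicontinuous. Sampling smooth test functions gives the opposite bound. Min–max gives the eigenvalues, and simplicity of the limit spectrum gives the eigenfunctions. ∎

For (a), take $\ell=L+1$ and $R=1$. Then $Y$ converges in law to $\sqrt{\lambda/6}\,B$, and $|S_j|\le WL\to0$. Lemma 2 gives convergence in law. By Eq. (A1), the three observables are at most $C(1+\|Y\|_\infty^2)$. This is uniformly integrable, so the means converge.

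### 2. Deep wells

For (b), put $\ell=\lceil1/\kappa\rceil$, $N=L/\ell$ and $\Lambda=\ln N$. The hypotheses give
$$\Lambda\to\infty,\qquad v\ell^3\Lambda\to8/3,\qquad W\ell\Lambda\to0,\qquad \Lambda/\ell\to0 .$$
Hence $\Lambda^{-1}\ln\mathbb Ee^{\theta\Lambda Y(x)}\to\frac43\theta^2x$. Apply the Gärtner–Ellis theorem, with Doob's inequality for exponential tightness [20]. On bounded intervals, $Y$ obeys a large deviation principle in the uniform norm, with speed $\Lambda$ and rate
$$\mathcal J(Y)=\tfrac3{16}\int Y'^2 .$$

Keller's inequality [21] states that $-d^2/dx^2-V\ge-(\frac3{16}\int V^2)^{2/3}$ on the line. If $\frac3{16}\int V^2\le1$, the eigenvalue $-1$ occurs only for translates of $V=2\operatorname{sech}^2x$, whose ground state is $\operatorname{sech}(x)/\sqrt2$.

Let $\mu(D)$ be the lowest eigenvalue of $A$ restricted to $D$. A *window* is a set $\{q\ell+1,\dots,(q+R)\ell-1\}$. Keller's inequality, Lemma 2 and compactness of the level sets of $\mathcal J$ give, for fixed $t>0$,
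$$\mathbb P\big(\mu(\text{window})\le-t\big)\le N^{-t^{3/2}+o(1)}. \tag{A2}$$
Truncating a rescaled optimizer gives the lower bound $N^{-t^{3/2}-\epsilon}$ for any $\epsilon>0$, once $R$ is large.

For real $G$ we have the identity
$$\langle G\phi,AG\phi\rangle-\langle G^2\phi,A\phi\rangle=\ell^2\sum_i\frac{\tau_i}{\bar\tau}(G_{i+1}-G_i)^2\phi_i\phi_{i+1}. \tag{A3}$$
Summing it over a smooth partition $\sum_qG_q^2=1$ subordinate to the windows gives the IMS bound
$$\mu(D)\ge\min_{\text{windows meeting }D}\mu(\text{window})-C/R^2. \tag{A4}$$

A *box* is an interval $U$ of $\lceil N^{3/4}\rceil\ell$ sites. Put $X=-\mu(U)$. Equations (A2) and (A4), the lower bound, and independence of disjoint windows give
$$\mathbb P(X>t)=N^{3/4-t^{3/2}+o(1)}\qquad(t\ge0.9). \tag{A5}$$

Now fix $R$ with $C/R^2<0.005$. Call a window *deep* if $\mu\le-0.98$. This has probability at most $N^{-0.97}$ for large $N$. Call a box *regular* if:

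1. No deep window comes within $2\sqrt N\ell$ of its ends, and it does not contain two disjoint deep windows.
2. On each stretch of rescaled length $R_N$ in the box, $Y$ is within $\epsilon_N$ of a path with $\mathcal J\le1$.

Condition 1 fails with probability $O(N^{-0.44})$. For fixed length and tolerance, condition 2 fails with probability at most $N^{-1/4-c}$. Given any sequence $t\to1$, we can therefore let $R_N\to\infty$ and $\epsilon_N\to0$ so slowly that
$$\mathbb P(\text{irregular})=o\big(\mathbb P(X>t)\big). \tag{A6}$$

### 3. The profile

Let $\phi$ be a normalized eigenvector of $A$ on an interval, with eigenvalue at most $-0.99$. Let $\mathcal D$ contain all deep windows meeting that interval, and put $d_j=\operatorname{dist}(j,\mathcal D)/\ell$. Following Agmon's method, use $G=e^{cd}-1$ in Eq. (A3). With Eq. (A4), this gives
$$0.005\|G\phi\|^2\le Cc^2\|e^{cd}\phi\|^2 .$$
For small $c$ it follows that
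$$\|e^{cd}\phi\|\le C. \tag{A7}$$

Consider any sequence of regular boxes with $\liminf X\ge1$. In each, the deep windows fill a set of diameter $O(\ell)$. Place the origin there. By condition 2, the paths $Y$ are locally precompact, and their limits have $\mathcal J\le1$ on the line.

Equations (A1) and (A4) bound $X$. Equations (A1) and (A3), with a cutoff $G$, bound the local $H^1$ norm of $\varphi$ by its $L^2$ norm on a slightly larger interval. Equation (A7) prevents loss of mass. Every subsequential limit is thus a normalized eigenfunction with eigenvalue at most $-1$.

Let $j_*$ be the site nearest the centre of mass of $\phi^2$. With the origin at $j_*$, Keller's inequality forces
$$X\to1,\qquad Y\to2\tanh x,\qquad \varphi\to\operatorname{sech}(x)/\sqrt2, \tag{A8}$$
locally uniformly. The second eigenvalue of regular boxes stays above $-1+c$, since otherwise two orthogonal eigenvectors would have this same limit up to sign.

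### 4. The precise tail

We claim that for $t\to1$ and fixed real $y$,
$$\frac{\mathbb P(X>t+2y/(3\Lambda))}{\mathbb P(X>t)}\to e^{-y}. \tag{A9}$$

Fix a smooth, compactly supported $f_0$ with $\int2f_0\operatorname{sech}^2=1$, and put $f=yf_0$. For each site $j$, let $\mathbb P_j$ be the law of $z$ tilted by $\exp[\ell\sum_if((i-j)/\ell)z_i]$. Couple $\tilde z\sim\mathbb P_j$ to $z\sim\mathbb P$ by matching quantiles in each coordinate.

The density of $h_i$ is proportional to $\beta_ie^{2h_i}$. So $z_i$ has a density comparable to a triangular one of width $\asymp W$. If $F$ is its distribution function, $\ln[F/(1-F)]$ has slope at least $c/W$. The tilt changes this function by $O(W\ell)=o(1)$. Hence
$$|\tilde z_i-z_i|\le CW^2\ell,\qquad \mathbb E(\tilde z_i-z_i)=(1+o(1))\,v\ell f\big((i-j)/\ell\big).$$
Only $O(\ell)$ coordinates move, and $\ell\gg\Lambda$. By Hoeffding's inequality, except with probability $o(1/N)$,
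$$\tilde Y(x)-Y(x)=\frac8{3\Lambda}\Big[\int_0^xf+o(1)\Big], \tag{A10}$$
uniformly in $x$ and in the choice of origin $j$ in the box.

Suppose the box is regular, $X>t$, Eq. (A10) holds and $|j-j_*|\le\epsilon\ell$. For large $N$, Eq. (A8) gives three properties of $\tilde z$:

- Using the old ground state as a test function, $X(\tilde z)>t':=t+2(y-C\epsilon)/(3\Lambda)$.
- Summing by parts, $(d\mathbb P_j/d\mathbb P)(\tilde z)\le e^{y+C\epsilon}$.
- We have $|j-j_*(\tilde z)|\le(\epsilon+\epsilon^2)\ell$. Indeed, the proof of Eq. (A8) applies to $\tilde z$ after adding $O(\ell)$ sites to $\mathcal D$, and the limiting path is unchanged.

Let $\mathcal E_j$ be the set of configurations with these three properties. Summing over $j$ and using Eq. (A6),
$$(2\epsilon-o(1))\,\ell\,\mathbb P(X>t)\le\sum_j\mathbb P_j(\mathcal E_j)\le e^{y+C\epsilon}\big(2\epsilon+2\epsilon^2+o(1)\big)\,\ell\,\mathbb P(X>t').$$
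Here $C$ is uniform for bounded $y$. Replace $y$ by $y+C\epsilon$, then let $N\to\infty$ and $\epsilon\to0$. The ratio in Eq. (A9) has lower limit at least $e^{-y}$. Applying this with $-y$ at the level $t+2y/(3\Lambda)$ gives the matching upper limit.

### 5. The whole chain

Divide the chain into $K\sim N^{1/4}$ boxes and a shorter remainder. The law of $X$ is continuous, so we can choose $t_N$ with $\mathbb P(X>t_N)=1/K$. Equation (A5) gives $t_N\to1$. By independence and Eq. (A9), the values $\frac32\Lambda(\mu(U)+t_N)$ converge to a Poisson process of intensity $e^xdx$.

With probability tending to one, all boxes are regular, no deep window meets the remainder, and condition 2 holds along the whole chain. Let $\chi$ vanish at the end sites of each box and rise to one with slope $1/\ell$. By Eq. (A7), eigenvectors below $-0.99$ have weight $O(e^{-c\sqrt N})$ where $\chi\ne1$. This holds both for the chain and for the decoupled boxes.

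The two quadratic forms agree on vectors $\chi\phi$. Equation (A3), polarized, and min–max therefore show that any fixed number of lowest eigenvalues agree up to $O(e^{-c\sqrt N})$. Second eigenvalues of boxes do not contribute, as they exceed $-1+c$. This proves the Poisson limit. Its first spacing is a unit exponential, and its energy unit is
$$\frac{2\bar\tau}{3\ell^2\Lambda}\sim\frac v{4\kappa}\sim\frac{W^2}{24\kappa}.$$

Let $\phi$ be the ground state of the chain and $\mu_1$ its eigenvalue. Equation (A3) gives
$$(\mu(U)-\mu_1)\,\|\chi1_U\phi\|^2\le Ce^{-c\sqrt N}.$$
With probability tending to one, $\mu(U)-\mu_1\ge1/N$ for every box but the lowest. Let $j_*$ be the centre defined for that box, and put $D_j=\min(|j-j_*|/\ell,\sqrt N)$. Equation (A7) and the local $H^1$ bound now give
$$\ell\phi_j^2\le Ce^{-cD_j}. \tag{A11}$$
The argument for Eq. (A8) again yields $\varphi\to\operatorname{sech}(x)/\sqrt2$.

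It remains to restore the gauge factor. Given $H_0$, the $g_i$ are independent, centred and bounded by $W$, and $W^2\ell\to0$. Kolmogorov's inequality, applied at dyadic distances and to the whole chain, gives in probability
$$\max_j\frac{|S_j-S_{j_*}|}{1+D_j}\to0 .$$
So $\ell p_j$ converges to $\frac12\operatorname{sech}^2x$ and obeys Eq. (A11) with a smaller $c$. Since $|j-j_*|/\ell\le1+D_j^2$, dominated convergence applies to the moments and the IPR. The limiting density has variance $\pi^2/12$, and its square has integral $1/3$. This proves Eq. (9). ∎

## References

1. N. Hatano and D. R. Nelson, Phys. Rev. Lett. **77**, 570 (1996).
2. S. Longhi, *Erratic non-Hermitian skin localization*, arXiv:2504.14910.
3. P. G. Silvestrov, Phys. Rev. B **58**, R10111 (1998).
4. G. Nan, Z. Li, F. Mei and Z. Xu, arXiv:2601.14754.
5. J.-X. Zhong, J. W. Kim, S. Longhi and Y. Jing, arXiv:2601.19749; Y. Yuan *et al.*, arXiv:2604.23713.
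6. A. O. Golosov, Commun. Math. Phys. **92**, 491 (1984).
7. A. Saha and D. Rakshit, *Localization with non-Hermitian off-diagonal disorder*, arXiv:2310.13744.
8. E. Kritchevski, B. Valkó and B. Virág, arXiv:1107.3058.
9. B. Rifkind and B. Virág, arXiv:1605.00118.
10. Y. Han, arXiv:2306.17001.
11. L. Dumaz and C. Labbé, arXiv:1711.04700.
12. H. P. McKean, J. Stat. Phys. **74**, 1227 (1994).
13. P. Erdős, Bull. Amer. Math. Soc. **51**, 898 (1945).
14. S. Ganguly and A. Hammond, arXiv:2010.05836.
15. I. Corwin, A. Hammond, M. Hegde and K. Matetski, arXiv:2101.04205.
16. L. Balents and M. P. A. Fisher, Phys. Rev. B **56**, 12970 (1997).
17. C. Monthus and P. Le Doussal, Phys. Rev. E **65**, 066129 (2002).
18. D. S. Fisher, Phys. Rev. B **50**, 3799 (1994).
19. J. Ramírez, B. Rider and B. Virág, J. Amer. Math. Soc. **24**, 919 (2011).
20. A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998).
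21. J. B. Keller, J. Math. Phys. **2**, 262 (1961).
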